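\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\overline{K}}

\title{{\bf A short proof of Hadwiger's conjecture for the complements of Kneser graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For integers $n \ge 2k+1 \ge 5$, the complement of the Kneser graph $K(n,k)$ has the $k$-subsets of an $n$-set as its vertices, two of them being adjacent when they intersect. Xu and Zhou proved that this graph satisfies Hadwiger's conjecture: it has a complete minor whose order is its chromatic number. We give a short proof of their theorem. Apart from two immediate cases, one greedy construction deals with all $n$ and $k$.
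\end{abstract}

\section{Introduction}

The {\em minors} of a graph $G$ are the graphs that arise from $G$ by deleting vertices and edges and contracting edges. The largest order of a complete minor of $G$ is its {\em Hadwiger number} $h(G)$. We write $\chi(G)$ for the chromatic number of $G$.

Hadwiger's conjecture \cite{Had43} is the statement that $h(G) \ge \chi(G)$ for all $G$. The inequality holds when $\chi(G) \le 6$ \cite{RST93} and for several classes of graphs, such as line graphs \cite{RS04}, while a recent preprint \cite{OAI26} presents counterexamples with independence number $2$.

Let $\KK(n,k)$ be the graph on the $k$-subsets of an $n$-set in which distinct sets are adjacent when they intersect; its complement is the {\em Kneser graph} $K(n,k)$. Thomassen \cite{Tho05} showed that, for large $k$, the graph $\KK(3k-1,k)$ violates Haj\'os' conjecture, the version of Hadwiger's conjecture with subdivisions in place of minors. This led Xu and Zhou \cite{XZ17} to the following theorem, for which we give a new proof.

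\begin{theorem}[Xu and Zhou \cite{XZ17}]
\label{th:main}
For all integers $n$ and $k$ with $n \ge 2k+1 \ge 5$,
$$
h(\KK(n,k)) \ge \chi(\KK(n,k)).
$$
\end{theorem}

The proof in \cite{XZ17} builds minors from almost regular partitions of complete uniform hypergraphs. It quotes \cite{RS04} for $k=2$ and divides the other parameters into four ranges, each with subcases; these involve numerical estimates, a table for $k=3$ and $12 \le n \le 35$, and a separate argument for $\KK(14,3)$. Chen, Naserasr, Wang and Zhou \cite{CNWZ25} strengthened the theorem to odd minors whose branch sets are stars or single vertices. They use three constructions, together with five lemmas which show that one of the three is always large enough. The case where $k$ divides $n$ goes back to Li and Liu \cite{LL07}. The range $n \le 3k-1$ can also be deduced from a theorem of Chudnovsky and Seymour \cite{CS12}, and in this range Costa, Luu, Wood and Yip \cite{CLWY25} extended the result to inflations.

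The closest precedent for our proof is Construction 3 of \cite{CNWZ25}. Put $s = \lfloor n/k \rfloor$. That construction uses the sets containing a fixed element as single-vertex branch sets, as is also done in \cite{XZ17}. Every other branch set consists of $s$ pairwise disjoint sets and a common neighbour of them, which can exist only if $s \le k$. We keep this outline, but connect the $s$ sets by up to $s-1$ extra vertices, in the manner of Duchet and Meyniel \cite{DM82}. The new point is that $\lceil \binom{n-1}{k}/s^2 \rceil$ such branch sets are enough, and that a single estimate (Lemma \ref{le:cross}) allows this many to be built greedily for all $s \ge 2$ and $k \ge 3$.

The only result that the proof takes from the literature is Baranyai's formula for $\chi(\KK(n,k))$. It supplies the value of the right-hand side in Theorem \ref{th:main} and has no role in the construction of the minor.

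\section{Preliminaries}

Fix $n \ge 2k+1 \ge 5$, and put $[m] = \{1, \ldots, m\}$. Define $s$, $t$ and $M$ by
$$
n = sk+t, \qquad 0 \le t \le k-1, \qquad M = \binom{n-1}{k},
$$
so that $s \ge 2$. The vertex set of $\KK(n,k)$ is the family $\binom{[n]}{k}$ of $k$-subsets of $[n]$. The sets containing $n$ form a clique $\CC$ of size $\binom{n-1}{k-1}$, and the other $M$ vertices form $\binom{[n-1]}{k}$.

\begin{lemma}[Baranyai \cite{Bar75}]
\label{le:bar}
$\chi(\KK(n,k)) = \left\lceil \frac{1}{s}\binom{n}{k} \right\rceil$.
\end{lemma}

A {\em packing} will mean a family of $s$ pairwise disjoint members of $\binom{[n-1]}{k}$. Packings exist when $t \ge 1$. A packing covers all but $t < k$ elements of $[n]$, so every vertex of $\KK(n,k)$ outside it has a neighbour in it. A standard averaging argument provides many packings.

\begin{lemma}
\label{le:pack}
If $t \ge 1$, then there are at least $M/s^2$ packings no two of which share a member.
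\end{lemma}

\begin{proof}
Take a maximal collection of packings no two of which share a member. Say there are $p$ of them, and call their $ps$ members {\em used}. Apply a uniformly random permutation of $[n-1]$ to a fixed packing. Each of the $s$ resulting sets is uniformly distributed on $\binom{[n-1]}{k}$, so the expected number of used sets among them is $s \cdot ps/M$. By maximality at least one of them is always used. Hence $ps^2/M \ge 1$.
\end{proof}

\begin{lemma}
\label{le:cross}
Let $t \ge 1$ and $k \ge 3$. Split a packing into two nonempty subfamilies, and let $X$ and $Y$ be their unions. Then at least $(2s-1)M/s^2$ members of $\binom{[n-1]}{k}$ meet both $X$ and $Y$.
\end{lemma}

\begin{proof}
Put $x = |X|$, $y = |Y|$ and $u = x+y = sk$. Since $y \ge k$ and $1 \le t \le k-1$, we have $x < n-k \le u-1$. The proportion of members of $\binom{[n-1]}{k}$ that miss $X$ is
$$
\binom{n-1-x}{k} \Big/ \binom{n-1}{k} = \prod_{j=0}^{k-1}\left(1 - \frac{x}{n-k+j}\right).
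$$
All factors lie between $0$ and $1$. Keeping only the first three, we find that the proportion is at most
$$
\left(1-\frac{x}{u-1}\right)\left(1-\frac{x}{u}\right)\left(1-\frac{x}{u+1}\right)
= \frac{y(y^2-1)}{u(u^2-1)} \le \frac{y^3}{u^3}.
$$
By symmetry, the proportion that miss $Y$ is at most $x^3/u^3$. As $x, y \ge k$ and $x+y = sk$, we have $xy \ge (s-1)k^2$. So the proportion that meet both $X$ and $Y$ is at least
\[
1 - \frac{x^3+y^3}{u^3} = \frac{3xy}{u^2} \ge \frac{3(s-1)}{s^2} \ge \frac{2s-1}{s^2}. \qedhere
\]
\end{proof}

Call a family of vertices {\em connected} if it induces a connected subgraph. To obtain a complete minor of order $r$, it suffices to find $r$ pairwise disjoint connected families, the {\em branch sets}, with an edge between every two of them. In particular, if $\binom{[n-1]}{k}$ has $q$ pairwise disjoint connected subfamilies, each containing a packing, then these and the single vertices of $\CC$ are branch sets, and so
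\begin{equation}
\label{eq:minor}
h(\KK(n,k)) \ge \binom{n-1}{k-1} + q.
\end{equation}

\section{Proof of Theorem \ref{th:main}}

Since the Hadwiger number is an integer, Lemma \ref{le:bar} reduces the theorem to the inequality $h(\KK(n,k)) \ge \frac{1}{s}\binom{n}{k}$. From $\binom{n}{k} = \frac{n}{k}\binom{n-1}{k-1}$ and $\binom{n-1}{k-1} = \frac{k}{n-k}M$ we get
\begin{equation}
\label{eq:target}
\frac{1}{s}\binom{n}{k} = \left(1 + \frac{t}{sk}\right)\binom{n-1}{k-1} = \binom{n-1}{k-1} + \frac{tM}{s(n-k)}.
\end{equation}

\subsection{$t=0$ or $k=2$}

These cases are immediate; compare \cite[Section 2]{CNWZ25}.

\begin{lemma}
\label{le:easy}
If $t=0$ or $k=2$, then $h(\KK(n,k)) \ge \frac{1}{s}\binom{n}{k}$.
\end{lemma}

\begin{proof}
If $t=0$, then the clique $\CC$ is large enough by \eqref{eq:target}. Otherwise $k=2$ and $n=2s+1$. The connected family $\{1,2\}, \{2,3\}, \ldots, \{2s-1,2s\}$ contains a packing, so \eqref{eq:minor} with $q=1$ gives $h(\KK(n,2)) \ge n = \frac{1}{s}\binom{n}{2}$.
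\end{proof}

\subsection{$t \ge 1$ and $k \ge 3$}

\begin{lemma}
\label{le:main}
If $t \ge 1$ and $k \ge 3$, then
$$
h(\KK(n,k)) \ge \binom{n-1}{k-1} + \frac{M}{s^2}.
$$
\end{lemma}

\begin{proof}
Let $q = \lceil M/s^2 \rceil$. By Lemma \ref{le:pack} there are packings $\PP_1, \ldots, \PP_q$ no two of which share a member. For $i = 1, \ldots, q$ in turn, we enlarge $\PP_i$ to a connected family $\BB_i \subseteq \binom{[n-1]}{k}$ with at most $2s-1$ members, keeping the $q$ families pairwise disjoint. The lemma then follows from \eqref{eq:minor}.

At step $i$, call a set {\em reserved} if it belongs to one of $\BB_1, \ldots, \BB_{i-1}, \PP_{i+1}, \ldots, \PP_q$. No member of $\PP_i$ is reserved, and the number of reserved sets is at most
$$
(2s-1)(q-1) < (2s-1)M/s^2.
$$
Choose any $A_1 \in \PP_i$. Suppose that distinct $A_1, \ldots, A_j \in \PP_i$ have been chosen, where $1 \le j < s$. By Lemma \ref{le:cross}, some unreserved set $D_j \in \binom{[n-1]}{k}$ meets both $A_1 \cup \cdots \cup A_j$ and a member of $\PP_i \setminus \{A_1, \ldots, A_j\}$; let $A_{j+1}$ be such a member. (The sets $D_j$ need not be distinct.) In the sequence
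$$
A_1,\ D_1,\ A_2,\ D_2,\ \ldots,\ D_{s-1},\ A_s
$$
every term after the first meets an earlier term. Its terms therefore form a connected family $\BB_i \supseteq \PP_i$ with at most $2s-1$ members, none of them reserved.
\end{proof}

\begin{corollary}
\label{cor:main}
If $t \ge 1$ and $k \ge 3$, then $h(\KK(n,k)) \ge \frac{1}{s}\binom{n}{k}$.
\end{corollary}

\begin{proof}
We have $n-k = (s-1)k+t \ge st$, so the last term of \eqref{eq:target} is at most $M/s^2$. Now apply Lemma \ref{le:main}.
\end{proof}

Lemma \ref{le:easy} and Corollary \ref{cor:main} cover all $n \ge 2k+1 \ge 5$, and Theorem \ref{th:main} is proved.

\begin{remark}
The minor constructed above is an odd minor, for the same reason that the Duchet--Meyniel argument extends to odd minors \cite{KS07}. Colour the members of $\CC$ and of the chosen packings red, and all other vertices blue. Each branch set then has a spanning tree whose edges join red to blue, and every two branch sets are joined by an edge with two red ends. So the proof also gives the result of \cite{CNWZ25} that $\KK(n,k)$ has an odd complete minor of order $\chi(\KK(n,k))$. It does not give their further conclusion that the branch sets can be taken to be stars or single vertices.
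\end{remark}

\end{document}
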